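\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly turbulent solutions from random data]{Weakly turbulent solutions from random data for the cubic defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic defocusing nonlinear Schr\"odinger equation on $\T^2$ for data with independent random Fourier coefficients, such as centered Gaussians. For all $s>0$, $s\ne1$, and all $\delta,K,\eps>0$, we find variances for which, with probability at least $1-\eps$, the $H^s$ norm starts below $\delta$ and is at least $K$ during all but a fraction $\eps$ of a time interval $[0,T]$. The phases are arbitrary. The growth found by Colliander, Keel, Staffilani, Takaoka and Tao is thus the typical behavior of an ensemble. For $s>1$ this follows from a result on arbitrary profiles: one random long-wave field of negligible energy makes every small wave $\eta f(\lambda x)$, with $f$ in the unit ball of $H^s$ and $\lambda$ large, pass its energy to much higher frequencies.

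The proof has two main parts. The first shows that many independent long waves act on a chosen Fourier mode as friction. The second builds a network of resonant rectangles in which friction at the far end drains every state, so that no amplitude or phase has to be tuned.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/(2\pi\Z)^2$ carry its normalized measure, and consider
\begin{equation}\label{nls}
-i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0 .
\end{equation}
We write $u=\sum_{k\in\Z^2}\hat u(k)e^{ik\cdot x}$ and $\|u\|_{H^s}^2=\sum\langle k\rangle^{2s}|\hat u(k)|^2$, where $\langle k\rangle^2=1+|k|^2$. For $s\ge1$ the problem is globally well posed in $H^s$ \cite{Bou93}, and the flow conserves the mass $\|u\|_{L^2}^2$ and the Hamiltonian
\begin{equation}\label{ham}
\|\nabla u\|_{L^2}^2+\tfrac12\|u\|_{L^4}^4 .
\end{equation}
So the $L^2$ and $H^1$ norms cannot pass from small to large values. Colliander, Keel, Staffilani, Takaoka and Tao \cite[Theorem 1.1]{CKSTT} proved that every higher norm can: for $s>1$ and $\delta,K>0$ there is a smooth solution with $\|u(0)\|_{H^s}\le\delta$ and $\|u(T)\|_{H^s}\ge K$ at some time $T$.

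Their datum is very special. Large groups of its Fourier coefficients are equal, and the common values are aimed at a chain of unstable periodic orbits. The theory of weak turbulence, which motivates the problem, concerns instead ensembles of waves with independent random phases. We ask whether such an ensemble can exhibit the same growth.

Throughout, $(g_k)_{k\in\Z^2}$ are independent complex random variables with a fixed common law such that
\[
\E|g_k|^2=1,\qquad \PP(g_k=0)=0,\qquad \E|g_k|^p<\infty\ \text{ for all }p>0 .
\]
The main examples are the standard complex Gaussian and the uniform law on the unit circle. A \emph{spectrum} is a sequence $\nu_k\ge0$, and its \emph{random field} is $\sum_k\sqrt{\nu_k}\,g_ke^{ik\cdot x}$. A \emph{modulus event} is an event defined by conditions on the $|g_k|$ alone. Statements made on such an event hold for all values of the phases.

\begin{theorem}\label{main}
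Let $s>0$, $s\ne1$, and let $\delta,K>0$ and $0<\eps<1$. There are a strictly positive, rapidly decreasing spectrum, a time $T>0$, and a modulus event of probability at least $1-\eps$ on which the following holds. The random field $u_0$ is smooth, and the solution of \eqref{nls} satisfies
\[
\|u(0)\|_{H^s}\le\delta
\qquad\text{and}\qquad
\|u(t)\|_{H^s}\ge K
\]
for all $t\in[0,T]$ outside a set of measure at most $\eps T$.
\end{theorem}

By Fubini's theorem there is also a deterministic time at which $\|u(t)\|_{H^s}\ge K$ with probability at least $1-2\eps$. The range of $s$ is the full range of positive exponents allowed by the conservation laws. For Gaussian data one cannot take $\eps=0$, since $u_0$ is arbitrarily small with positive probability. Fixing the moduli in Theorem \ref{main} gives a whole infinite dimensional torus of growing solutions.

\begin{corollary}[Growth for all phases]
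Let $s>0$, $s\neq 1$, and $\delta,K>0$. There is a rapidly decreasing sequence $A_k>0$ such that \emph{every} $u_0$ with $|\hat u_0(k)|=A_k$ for all $k$ satisfies $\|u_0\|_{H^s}\le\delta$ and $\sup_{t>0}\|u(t)\|_{H^s}\ge K$.
\end{corollary}

For $s>1$ we prove more. The part of the datum that carries the energy need not be designed at all.

\begin{theorem}[Every profile cascades]\label{universal}
Let $s>1$, $K\ge1$ and $0<\eps<1$. There are $T,\lambda_0>0$ and $0<\eta_0<1$ with the following property. For every integer $\lambda\ge\lambda_0$ there are a spectrum supported in $\{0<|k|\le\eps\lambda\}$, with random field $w$, and a modulus event of probability at least $1-\eps$ on which
\[
\|w\|_{H^1}\le\eps\lambda,\qquad \|w\|_{H^s}\le\eps\lambda^s,
\]
and on which the following holds simultaneously for all $f,e,\eta$ with $\|f\|_{H^s}\le1$, $\|e\|_{H^s}\le\eta_0$ and $0<\eta\le\eta_0$. The solution of \eqref{nls} with
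\begin{equation}\label{data}
u_0(x)=\eta\big(f(\lambda x)+w(x)+e(x)\big)
\end{equation}
satisfies
\begin{align}
\sum_{|k|\le K\lambda}|k|^2|\hat u(t,k)|^2&\le\eps\,\eta^2\lambda^2,\label{low}\\
\sum_{|k|>K\lambda}|k|^2|\hat u(t,k)|^2&\ge\big(\|\nabla f\|_{L^2}^2-\eps\big)\,\eta^2\lambda^2\label{high}
\end{align}
for all $t\in[0,\eta^{-2}T]$ outside a set of measure at most $\eps\eta^{-2}T$.
\end{theorem}

The field $w$ has negligible energy, so it is the energy of $f$ that moves. Since $w$ does not depend on $f$, the profile may be deterministic or have any law. The choice $\eta=\lambda^{-1}$ gives a nearly complete transfer of an energy of order one. The choice $\eta\sim\delta\lambda^{-s}$ gives Theorem \ref{main} for $s>1$, with a spectrum that is a small perturbation of a rescaled copy of any prescribed rapidly decreasing spectrum not supported at the origin.

The mass of $w$ is not small, and it cannot be. If $f$ is a plane wave and $K$ is large, the conserved momentum must be taken up by the modes in \eqref{low}. By Cauchy--Schwarz this forces $\|w\|_{L^2}\gtrsim\eps^{-1/2}$ for small $\eps$.

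We now recall earlier work. Polynomial upper bounds on Sobolev norms go back to Bourgain \cite{Bou96} and Staffilani \cite{Sta}. Kuksin \cite{Kuk} obtained growth from fairly general large data. After \cite{CKSTT}, Guardia and Kaloshin \cite{GK} estimated the time needed for growth. Related constructions were carried out near plane waves \cite{Hani}, near finite gap tori \cite{GHHMP}, and with a potential \cite{BGL}. Unbounded orbits were found on $\R\times\T^2$ in \cite{HPTV}.

Recently Chen \cite{C1} answered the question of Bourgain \cite{Bou00} on $\T^2$ itself: for each $s>1$ there are arbitrarily small data whose $H^s$ norm tends to infinity. In \cite{C2} he announces smooth examples which attain the sharp growth exponent $s-1$ along a sequence of times.

These small data constructions all select individual solutions with tuned amplitudes and phases. By continuity they give open sets of data with large finite growth, and hence an event of positive but uncontrolled probability. On the statistical side, Deng and Hani \cite{DH} derived the wave kinetic equation for random data in dimensions three and higher; see \cite{Naz} for the physical theory. We know of no earlier proof that small centered Gaussian data, or small random phase data, undergo arbitrarily large growth under \eqref{nls} with high probability.

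Our results concern a finite time interval, so they neither contain Chen's nor follow from them. The spectrum depends on $K$, and the proof gives no bound on $T$. The strongest statement one could hope for is that unbounded orbits are typical for $s>1$, almost surely for one fixed spectrum or in the sense of Baire (see \cite[\S1]{CKSTT} and \cite{Hani}). We do not prove this.

Here is the idea of the proof. Waves of very low frequency cost almost no energy, even when their mass is large. We use them to connect each Fourier mode of $f$ to a finite network of resonant rectangles. The network turns a wave through a right angle, merges it with its unturned copy into a wave of larger frequency, and repeats. Each exit of the network is coupled to many empty modes. By the law of large numbers, these act on the exit as friction. We then show that no motion in the network is invisible from the exits. Therefore the network drains, whatever the amplitudes and phases.

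Several ideas are borrowed. The resonant truncation, the averaging in $\ell^1$, and the perturbation of a degenerate model configuration to a generic rational one come from \cite{CKSTT}. Merging two perpendicular waves through a rectangle with one corner near the origin is also the basic step in \cite{C1,C2}. Producing friction from many oscillators is the idea of Ford, Kac and Mazur \cite{FKM}, and the draining argument is a form of LaSalle's invariance principle \cite{LaS}.

Section \ref{overview} states three ingredients and deduces from them Theorem \ref{universal} and the case $s>1$ of Theorem \ref{main}. Section \ref{drain} treats the dynamics of the network, and Section \ref{geometry} places it in $\Z^2$. The appendix, Section \ref{below}, covers $0<s<1$.

\section{Overview and Proof of the Main Theorems}\label{overview}

\subsection{Preliminary Reductions: the Resonant Vector Field}

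Put $\hat u(t,n)=a_n(t)e^{i(|n|^2+2M)t}$, where $M=\|u_0\|_{L^2}^2$. Then \eqref{nls} becomes
\begin{equation}\label{fnls}
-i\dot a=\cR(a)+\cN(t,a),
\end{equation}
where
\[
\cR(a)_n=-|a_n|^2a_n+\sum_{\substack{\omega=0\\ n_1,n_3\ne n}}a_{n_1}\overline{a_{n_2}}a_{n_3},
\qquad
\cN(t,a)_n=\sum_{\omega\ne0}a_{n_1}\overline{a_{n_2}}a_{n_3}e^{i\omega t}.
\]
Both sums run over $n_1-n_2+n_3=n$, and
\[
\omega=|n_1|^2-|n_2|^2+|n_3|^2-|n|^2=-2(n_1-n)\cdot(n_3-n).
\]
The sum in $\cR$ thus runs over nondegenerate rectangles with diagonals $\{n_1,n_3\}$ and $\{n_2,n\}$. By symmetry, the vector field $i\cR$ preserves $\sum|a_n|^2$ and $\sum|n|^2|a_n|^2$.

Let $\ell^2_s$ be the Fourier image of $H^s$, with $s>1$. By Young's inequality, $\cR$ and $\cN(t,\cdot)$ are bounded cubic maps on $\ell^1$, uniformly in $t$. Young's inequality and Cauchy--Schwarz also give, for $B\ge1$,
\begin{equation}\label{tame}
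\|\cR(a)\|_{\ell^2_s}\lesssim_s\|a\|_{\ell^1}^2\|a\|_{\ell^2_s},
\qquad
\sum_{|n|>B}|a_n|\lesssim_sB^{1-s}\|a\|_{\ell^2_s}.
\end{equation}

\subsection{The Network Model}\label{network}

We enlarge $\Z^2$ by a finite set $W$ of abstract vertices, to be assigned frequencies later. They are of three kinds: \emph{sites}, \emph{pumps} and \emph{idlers}. A \emph{cell} is a quadruple of vertices $c=(v,v';o,q)$, with \emph{inputs} $v,v'$, a site $o$ and an idler $q$. We say that $c$ \emph{feeds} $o$. Cells are created by two operations.
\begin{itemize}
\item A \emph{link} from a lattice point or a site $v$ creates a pump $p$, a site $o$, an idler $q$, and the cell $(v,p;o,q)$.
\item A \emph{junction} of two sites $v,v'$, not yet in a common cell, creates a site $o$, an idler $q$, and the cell $(v,v';o,q)$.
\end{itemize}
Given a finite set $S\subset\Z^2$ and integers $J\ge1$, $m\ge3$, $R\ge1$, the network is built in three steps.
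\begin{enumerate}
\item[(i)] Draw an \emph{entry link} from each $n\in S$. The new sites are the \emph{heads of generation $0$}.
\item[(ii)] Let $v_0$ be a head of generation $j<J$. For $0\le l\le m$, create $v_{l+1}$ by a link from $v_l$. The sites $v_0,\dots,v_{m+1}$ form a \emph{pool}. Add a junction of $v_0,v_{m+1}$ and a junction of $v_1,v_{m+1}$. The two sites they feed are heads of generation $j+1$. Heads of generation $J$ are called \emph{outlets}.
\item[(iii)] Draw $R$ links from each outlet $y$, and $R$ further links from each of the $R$ resulting sites. These links form the \emph{bath} of $y$.
\end{enumerate}
The vertices created in (i) and (ii) form the \emph{core}.

A cell $c=(v,v';o,q)$ couples the amplitudes at its vertices as a resonant rectangle would:
\begin{equation}\label{cell}
C^c_v=2r_or_q\overline{r_{v'}},\quad
C^c_{v'}=2r_or_q\overline{r_v},\quad
C^c_o=2r_vr_{v'}\overline{r_q},\quad
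C^c_q=2r_vr_{v'}\overline{r_o}.
\end{equation}
The \emph{Network System} is
\begin{equation}\label{net}
-i\dot r_v=\sum_{c\ni v}C^c_v+
\begin{cases}
\cR(r|_{\Z^2})_v,&v\in\Z^2,\\
-|r_v|^2r_v,&v\in W.
\end{cases}
\end{equation}
We always use initial data of the form
\begin{equation}\label{netdata}
\begin{gathered}
r_n(0)=\hat f(n)\ \text{ on }\Z^2,\quad \|f\|_{H^s}\le1,\qquad r_o(0)=0\ \text{ at all sites},\\
r_v(0)=\sqrt{\sigma_v}\,g_v\ \text{ at pumps and idlers}.
\end{gathered}
\end{equation}
Here $s>1$, the \emph{variances} $\sigma_v>0$ are to be chosen, and the $g_v$ are independent copies of $g_0$. The mass waiting to be drained is
\[
Z(t)=\sum_{n\in S}|r_n(t)|^2+\sum_{\text{core sites }o}|r_o(t)|^2 .
\]

\subsection{First Ingredient: the Frequency Set}

A \emph{model placement} is a map $\Phi_0:\Z^2\cup W\to\R^2$, equal to the identity on $\Z^2$, such that for each cell $(v,v';o,q)$ the segments $[\Phi_0(v),\Phi_0(v')]$ and $[\Phi_0(o),\Phi_0(q)]$ have the same midpoint and the same length. The rectangles may be degenerate, and $\Phi_0$ need not be injective.

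\begin{proposition}[The frequency set]\label{place}
Let $\Phi_0$ be a model placement, let $Q\subset\Z^2$ be a finite set containing $S$, and let $\theta>0$. For every sufficiently large integer $\lambda$ there is an injective map $\Phi:Q\cup W\to\Z^2$ such that:
\begin{enumerate}
\item[(a)] $\Phi(n)=\lambda n$ on $Q$, and $|\lambda^{-1}\Phi(v)-\Phi_0(v)|\le\theta$ on $W$;
\item[(b)] each cell is mapped to a rectangle, with its inputs on one diagonal;
\item[(c)] if the images of three vertices form a right triangle, then the three vertices lie in $Q$ or in a single cell.
\end{enumerate}
\end{proposition}

\subsection{Second Ingredient: Drainage in the Network Model}

\begin{proposition}[Drainage]\label{drainage}
Fix $s>1$, $S$, $J$, $m$, and $\kappa,\eps\in(0,1)$. There are $R$, variances $\sigma_v$, numbers $T,L\ge1$, and a modulus event of probability at least $1-\eps$ on which, for every $f$ as in \eqref{netdata}, the solution of \eqref{net} exists on $[0,T]$ and satisfies:
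\begin{enumerate}
\item[(a)] $\|r(t)\|_{\ell^1(\Z^2\cup W)}+\|r(t)|_{\Z^2}\|_{\ell^2_s}\le L$ on $[0,T]$;
\item[(b)] $|r_q(0)|^2\le1/m$ and $|r_q(t)|^2\le2$ for every core idler $q$;
\item[(c)] $Z(t)\le\kappa$ for all $t\in[0,T]$ outside a set of measure at most $\eps T$.
\end{enumerate}
\end{proposition}

None of these choices depends on a placement. This lets us move the heavy pumps as close to the origin as we wish afterwards.

\subsection{Third Ingredient: the Approximation Lemma}

\begin{lemma}[Approximation]\label{approx}
Given $T,L\ge1$ and $0<\theta<1$, there is $\gamma\in(0,1)$ with the following property. Let $\rho\in C^1([0,T];\ell^1(\Z^2))$ satisfy
\[
\|\rho(t)\|_{\ell^1}\le L,\qquad \|{-i\dot\rho(t)}-\cR(\rho(t))\|_{\ell^1}\le\gamma .
\]
Let $0<\eta\le\gamma$, and let $u$ be an $H^s$ solution of \eqref{nls}, $s>1$, with $\|\eta^{-1}\hat u(0)-\rho(0)\|_{\ell^1}\le\gamma$. Then
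\begin{equation}\label{close}
\sum_{k\in\Z^2}\Big|\,\eta^{-1}|\hat u(\eta^{-2}t,k)|-|\rho_k(t)|\,\Big|\le\theta\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fnls}, the function $z(t)=\eta^{-1}a(\eta^{-2}t)$ solves $-i\dot z=\cR(z)+\cN(\eta^{-2}t,z)$. Since $|\omega|\ge1$ in $\cN$ and $\|\dot\rho\|_{\ell^1}\le C_L$, integration by parts in each term gives
\[
\Big\|\int_0^t\cN(\eta^{-2}\tau,\rho(\tau))\,d\tau\Big\|_{\ell^1}\le C_{L,T}\,\eta^2 .
\]
Hence, as long as $d(t)=\|z(t)-\rho(t)\|_{\ell^1}\le1$, we have
\[
d(t)\le(1+T)\gamma+C_{L,T}\,\eta^2+C_L\int_0^td(\tau)\,d\tau .
\]
For small $\gamma$, Gronwall's inequality and continuity give $d\le\theta$ on $[0,T]$.
\end{proof}

The three ingredients combine as follows.

\begin{corollary}\label{transfer}
In the setting of Proposition \ref{drainage}, let $\Phi_0$ be a model placement and let $0<\theta<1$. There are a finite set $Q\supset S\cup\{0\}$ and $\eta_0\in(0,1)$ such that the following holds for all large $\lambda$. Take $\Phi$ from Proposition \ref{place}, identify $g_v$ with $g_{\Phi(v)}$, and set
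\[
w=\sum_{v\in W}r_v(0)e^{i\Phi(v)\cdot x},\qquad
\rho_{\Phi(v)}(t)=r_v(t)\quad(v\in Q\cup W),
\]
with $\rho_k=0$ off the image of $\Phi$. Then, on the event of Proposition \ref{drainage}, \eqref{close} holds for all data \eqref{data} with $\|f\|_{H^s}\le1$, $\|e\|_{H^s}\le\eta_0$ and $0<\eta\le\eta_0$.
\end{corollary}

\begin{proof}
Let $Q=\{|n|\le B\}$, and write $r'=r|_{\Z^2}$. Every nonzero term of the sum in $\cR(\rho)$ comes from a right triangle in the image of $\Phi$. A cell has at most one vertex in $Q$, and two cells share at most two vertices. So by (b) and (c) of Proposition \ref{place}, $\cR(\rho)$ is the sum of three parts: the terms \eqref{cell}, the self-interactions on $W$, and the sequence $\cR(1_Qr')$ carried to $\lambda\Z^2$. Comparing with \eqref{net} and using \eqref{tame}, we get
\[
\|{-i\dot\rho}-\cR(\rho)\|_{\ell^1}=\|1_Q\cR(r')-\cR(1_Qr')\|_{\ell^1}\lesssim_sL^3B^{1-s}.
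\]
Also $\|\eta^{-1}\hat u(0)-\rho(0)\|_{\ell^1}\lesssim_sB^{1-s}+\eta_0$. Take $B$ large and $\eta_0$ small, and apply Lemma \ref{approx}.
\end{proof}

\subsection{The Scaling Argument and the Proofs of Theorems \ref{main} and \ref{universal}}\label{scaling}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $S=\{n\in\Z^2:0<|n|\le K\}$, and choose $J$ with $(5/4)^{J/2}\ge2K$. Identify $\R^2$ with $\C$ and put
\[
\alpha=\frac{\pi}{2m},\qquad \zeta=e^{i\alpha}\cos\alpha,\qquad\text{so that}\qquad 1-\zeta=-ie^{i\alpha}\sin\alpha .
\]
Define $\Phi_0$ as follows. Every pump is placed at $0$.
\begin{itemize}
\item For the link from $v_l$ to $v_{l+1}$ in a pool, $1\le l\le m$, place the new site at $\zeta\Phi_0(v_l)$ and the idler at $(1-\zeta)\Phi_0(v_l)$. These vectors are perpendicular and add up to $\Phi_0(v_l)$.
\item For every other link from a vertex $v$, place the new site at $\Phi_0(v)$ and the idler at $0$.
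\item For a junction of $v,v'$, place the new site at $\Phi_0(v)+\Phi_0(v')$ and the idler at $0$.
\end{itemize}
In each pool, $\Phi_0(v_1)=\Phi_0(v_0)$ and $\Phi_0(v_{m+1})=i(\cos\alpha)^m\Phi_0(v_0)$. The inputs of every junction are therefore perpendicular, and $\Phi_0$ is a model placement.

For $m\ge3$ we have $(\cos\alpha)^m\ge1-\pi^2/(8m)\ge\frac12$. So the distance of a head from the origin is multiplied in each generation by a factor between $\sqrt{5/4}$ and $\sqrt2$. All bath sites thus lie at distance at least $2K$. At most $2^J|S|m$ idlers lie away from $0$. They belong to the core, and each is within $2^{J/2}K\alpha$ of $0$. We may therefore fix $m$ so large that
\begin{equation}\label{idlers}
\sum_{\text{idlers }q}|\Phi_0(q)|^2\le\frac{\eps^2}{100}.
\end{equation}

Apply Proposition \ref{drainage} with $\kappa=\eps/(100K^2)$, and then Corollary \ref{transfer} with $\theta=\eps/(20KL)$. We work on the resulting event. By \eqref{idlers} and parts (a), (b) of Proposition \ref{drainage},
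\begin{equation}\label{cheap}
\Big(\sum_{\text{pumps and idlers }v}\frac{|\Phi(v)|^2}{\lambda^2}|r_v(t)|^2\Big)^{1/2}\le\frac{\sqrt2\,\eps}{10}+\theta L\le\frac\eps5 .
\end{equation}
The spectrum of $w$ lies in $0<|k|\le\eps\lambda$, by \eqref{idlers} and because $\Phi$ is injective with $\Phi(0)=0$. Moreover $\|w\|_{L^2}\le L$, and $\|\nabla w\|_{L^2}\le\eps\lambda/5$ by \eqref{cheap}. For large $\lambda$ this gives $\|w\|_{H^1}\le\eps\lambda$, and then $\|w\|_{H^s}\le\langle\eps\lambda\rangle^{s-1}\eps\lambda\le\eps\lambda^s$.

Let $t$ be a time with $Z(t)\le\kappa$. A vertex with $0<|\Phi(v)|\le K\lambda$ is a point of $S$, a core site, a pump or an idler. Hence \eqref{close} and \eqref{cheap} give
\[
\frac1{\eta\lambda}\Big(\sum_{|k|\le K\lambda}|k|^2|\hat u(\eta^{-2}t,k)|^2\Big)^{1/2}
\le K\sqrt\kappa+\frac\eps5+K\theta\le\frac{\sqrt\eps}2 .
\]
This is \eqref{low} with $\eps/4$ in place of $\eps$.

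Finally, $f(\lambda\cdot)$ and $w$ have disjoint Fourier supports, so $\|\nabla u_0\|_{L^2}\ge\eta(\lambda\|\nabla f\|_{L^2}-\eta_0)$. By \eqref{close}, $\|u\|_{L^\infty}\le\eta(L+1)$ on $[0,\eta^{-2}T]$. Conservation of \eqref{ham} yields
\[
\|\nabla u(\eta^{-2}t)\|_{L^2}^2\ge\eta^2\lambda^2\Big(\|\nabla f\|_{L^2}^2-2\eta_0-\tfrac12\eta_0^2(L+1)^4\Big).
\]
After decreasing $\eta_0$, we subtract the low frequency part and obtain \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $s>1$]
Take any rapidly decreasing spectrum $(\mu_n)$ not supported at the origin, and put $f=\sum_n\sqrt{\mu_n}\,g_{\lambda n}e^{in\cdot x}$. The law of $f$ does not depend on $\lambda$. After multiplying $(\mu_n)$ by a small constant, we find $\beta>0$ such that
\[
\|f\|_{H^s}\le1,\qquad\|\nabla f\|_{L^2}^2\ge2\beta
\]
with probability at least $1-\eps/3$. Apply Theorem \ref{universal} with parameters $\eps'=\min(\eps/3,\beta)$ and $K'\ge1$, where $(K')^{2s-2}\beta\delta^2\ge9K^2$. Fix $\lambda$ so large that $\eta=\delta/(3\lambda^s)\le\eta_0$.

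Give all frequencies not yet used in $f(\lambda\cdot)+w$ positive, rapidly decreasing variances. Choose them so small that the corresponding field $e$ has $\|e\|_{H^s}\le\eta_0$ with probability at least $1-\eps/3$. Then \eqref{data} is the random field of a strictly positive, rapidly decreasing spectrum, and it is almost surely smooth. All the conditions above involve only moduli. When they hold, $\|u_0\|_{H^s}\le3\eta\lambda^s=\delta$, and at the times covered by \eqref{high},
\[
\|u(t)\|_{H^s}^2\ge(K'\lambda)^{2s-2}\beta\eta^2\lambda^2\ge K^2 .\qedhere
\]
\end{proof}

\section{Drainage in the Network Model}\label{drain}

This section proves Proposition \ref{drainage}.

\subsection{Fluxes and Upper Bounds}

The \emph{flux} through a cell $c=(v,v';o,q)$ is
\[
F_c(t)=|r_q(t)|^2-|r_q(0)|^2 .
\]
The idler $q$ belongs to no other cell, so $\dot F_c=4\re(i\,r_vr_{v'}\overline{r_o}\,\overline{r_q})$. By \eqref{cell}, the cell contributes $\dot F_c$ to the derivative of $|r_o|^2$, and $-\dot F_c$ to the derivatives of $|r_v|^2$ and $|r_{v'}|^2$. Sites are initially empty. Hence, for a site $o$ fed by $c$,
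\begin{equation}\label{balance}
|r_o(t)|^2=F_c(t)-\sum_{c':\ o\text{ is an input of }c'}F_{c'}(t).
\end{equation}

\begin{lemma}[Upper bounds]\label{bounds}
The solution of \eqref{net}, \eqref{netdata} exists for all $t\ge0$. Every flux satisfies $0\le F_c\le1$, and
\begin{equation}\label{mass}
\sum_{n\in\Z^2}|r_n|^2+\sum_{\text{sites }o}|r_o|^2\le1,
\qquad
|\cR(r|_{\Z^2})_n|\le2\quad(n\in\Z^2).
\end{equation}
The norms in Proposition \ref{drainage}(a) are bounded on $[0,T]$ in terms of $s$, $T$, the network, and an upper bound for $\max_{v\in W}|r_v(0)|$.
\end{lemma}

\begin{proof}
By \eqref{tame} there is a unique local solution in $\ell^2_s\oplus\C^W$. In \eqref{balance}, each cell $c'$ was created after $c$. Induction in the reverse order of creation shows that all fluxes are nonnegative, and then that $F_{c'}\le F_c$. Write $F_{(n)}$ for the flux of the entry link at $n$. For $j=0,1$ we have
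\[
\sum_{n\in\Z^2}\langle n\rangle^{2j}|r_n|^2=\|f\|_{H^j}^2-\sum_{n\in S}\langle n\rangle^{2j}F_{(n)}\le1 .
\]
The case $j=0$ gives $F_{(n)}\le1$, so every flux is at most $1$. Adding \eqref{balance} over all sites to this identity, we see that the first sum in \eqref{mass} equals $\|f\|_{L^2}^2$ minus the total flux of the junctions. This proves the first bound.

For the second, let $a=r|_{\Z^2}$. If $D$ is a line through the origin, the map $(k,l)\mapsto k+l$ is injective on $D\times D^\perp$. Summing over lattice vectors $k,l\ne0$ and using Cauchy--Schwarz twice,
\[
\sum_D\sum_{k\in D,\ l\in D^\perp}|a_{n+k}a_{n+k+l}a_{n+l}|
\le\|a\|_{\ell^2}\sum_D\Big(\sum_{k\in D}|a_{n+k}|^2\Big)^{\frac12}\Big(\sum_{l\in D^\perp}|a_{n+l}|^2\Big)^{\frac12}
\le\|a\|_{\ell^2}^3 .
\]
Together with the self-interaction this gives $|\cR(a)_n|\le2$.

All amplitudes in $W$ are now bounded. Put $Y=2+\|a\|_{\ell^2_s}$. We split the $\ell^1$ norm at $|n|=Y^{1/(s-1)}$, using $\|a\|_{\ell^2_1}\le1$ below this frequency and \eqref{tame} above it. This gives the Brezis--Gallou\"et bound $\|a\|_{\ell^1}^2\lesssim_s\log Y$ \cite{BG}. By \eqref{tame}, $\dot Y\le CY\log Y$, and the remaining claims follow.
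\end{proof}

For a link $(v,p;o,q)$ we write $h_o=2r_p\overline{r_q}$. The link contributes $h_or_v$ to the equation at $o$, and $\overline{h_o}r_o$ to the equation at $v$. The quantity $|r_p|^2+|r_q|^2$ is conserved.

\subsection{A Bath Acts as Friction}

For an outlet $y$, let $\psi_y$ be the contribution of the bath links to the equation for $r_y$. We compare it with
\begin{equation}\label{bdef}
b_y(t)=i\int_0^te^{-(t-\tau)}r_y(\tau)\,d\tau,\qquad\text{which solves}\qquad\dot b_y=ir_y-b_y .
\end{equation}
By \eqref{mass}, $|b_y|\le1$.

\begin{lemma}[Friction]\label{friction}
Let $T_1\ge1$ and $\gamma,\eps\in(0,1)$. There are $R$, variances for the bath pumps and idlers, and a modulus event of probability at least $1-\eps/2$ on which these pumps and idlers have initial modulus at most $1$ and
\[
|\psi_y(t)-b_y(t)|\le\gamma\qquad(0\le t\le T_1)
\]
for every outlet $y$, whatever $f$ and the data in the core.
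\end{lemma}

\begin{proof}
The number of outlets does not depend on $R$. It therefore suffices to treat one outlet, with probability tending to $1$ as $R\to\infty$. Call the sites of its bath $o_j$ and $o_{jl}$, $1\le j,l\le R$, where $o_{jl}$ is linked from $o_j$. Abbreviate the corresponding couplings to $h_j$ and $h_{jl}$.

\emph{Step 1: choice of the variances.} Put $\gamma_1=\gamma/(2T_1)$. For $\tau\ge0$ we have $e^{-\tau}=\int_0^1\cos(\tau\tan\frac{\pi\xi}2)\,d\xi$. A Riemann sum gives $\omega_1,\dots,\omega_G>0$ with
\[
\Big|\frac1G\sum_{j=1}^G\cos(\omega_j\tau)-e^{-\tau}\Big|\le\frac{\gamma_1}2\qquad(0\le\tau\le T_1).
\]
Extend $\omega_j$ periodically in $j$, and let $R$ be a multiple of $G$. Give the pump and the idler of the link feeding $o_j$ the variance $\frac12R^{-1/2}$. Give those of the link feeding $o_{jl}$ the variance $\frac12\omega_jR^{-1/2}$. Then
\[
|h_j(0)|^2=X_j/R,\qquad|h_{jl}(0)|^2=\omega_j^2X_{jl}/R,
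\]
where the $X$'s are independent and identically distributed with mean $1$. Define
\[
\Omega_j^2=\sum_l|h_{jl}(0)|^2,\qquad\chi(\tau)=\sum_j|h_j(0)|^2\cos(\Omega_j\tau).
\]
On $[0,T_1]$, the function $\chi$ differs from the Riemann sum by at most
\[
\frac{T_1}R\sum_{j=1}^RX_j|\Omega_j-\omega_j|+\sum_{j_0=1}^G\Big|\frac1R\sum_{j\equiv j_0\ (\mathrm{mod}\ G)}X_j-\frac1G\Big| .
\]
The expectation of this tends to $0$, by independence and the law of large numbers in $L^1$. Next, let $\mu$ be the maximum of $|r_p|^2+|r_q|^2$ over the links of the bath. A union bound and Markov's inequality give $\PP(\mu>R^{-1/3})\lesssim R^2R^{-13/6}\,\E|g_0|^{26}$. So, with probability tending to $1$,
\begin{equation}\label{goodbath}
\mu\le R^{-1/3},\qquad|\chi(\tau)-e^{-\tau}|\le\gamma_1\quad(0\le\tau\le T_1).
\end{equation}
This is a modulus event, and we assume it from now on.

\emph{Step 2: the couplings are almost constant.} For a link $(v,p;o,q)$, the equations for $r_p$ and $r_q$ give
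\[
\dot h_o=i\big(|r_q|^2-|r_p|^2\big)\big(h_o+4r_o\overline{r_v}\big).
\]
In the bath $|h_o|\le\mu$. Summing over the $R$ bath links from a given $v$ and using \eqref{mass}, we find
\begin{equation}\label{frozen}
\Big(\sum_o|\dot h_o|^2\Big)^{1/2}\le R^{1/2}\mu^2+4\mu\le5R^{-1/6}.
\end{equation}

\emph{Step 3: the response of the bath.} Let $z(t)$ be the vector of amplitudes at the sites of the bath, with the $\ell^2$ norm and an inner product linear in the first entry. Let $h(t)$ be the vector with entries $h_j(t)$ at $o_j$ and $0$ at $o_{jl}$. Then
\[
-i\dot z=\big(H(t)+P(t)\big)z+r_y\,h(t),\qquad z(0)=0,\qquad\psi_y=\langle z,h\rangle .
\]
Here $P$ is diagonal with entries $-|r_o|^2$. The matrix $H$ is self-adjoint, with entries $h_{jl}$ in position $(o_{jl},o_j)$, their conjugates in the transposed positions, and zeros elsewhere. It has one block for each $j$, of norm $(\sum_l|h_{jl}|^2)^{1/2}$. So \eqref{frozen} gives
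\begin{equation}\label{drift}
\|H(t)-H(0)\|,\ \|h(t)-h(0)\|\le5T_1R^{-1/6}\qquad(0\le t\le T_1).
\end{equation}
If $U(t,\tau)$ is the unitary propagator generated by $i(H+P)$, then
\begin{equation}\label{memory}
\psi_y(t)=i\int_0^t\big\langle U(t,\tau)h(\tau),h(t)\big\rangle\,r_y(\tau)\,d\tau .
\end{equation}

The vector $\phi(\tau)=e^{i\tau H(0)}h(0)$ has entries
\[
h_j(0)\cos(\Omega_j\tau)\ \text{ at }o_j,\qquad
ih_j(0)\frac{h_{jl}(0)}{\Omega_j}\sin(\Omega_j\tau)\ \text{ at }o_{jl}.
\]
Thus $\langle\phi(\tau),h(0)\rangle=\chi(\tau)$ and $\|\phi(\tau)\|^2=\chi(0)\le2$. All entries of $\phi$ are at most $\mu$ in modulus, so $\|P(t)\phi(\tau)\|\le\mu$ by \eqref{mass}. Duhamel's formula and \eqref{drift} now give
\[
\|U(t,\tau)h(0)-\phi(t-\tau)\|\le\int_\tau^t\big\|\big(H(t')-H(0)+P(t')\big)\phi(t'-\tau)\big\|\,dt'\le C_{T_1}R^{-1/6}.
\]
Using \eqref{drift} once more, we see that the kernel in \eqref{memory} is $\chi(t-\tau)+O_{T_1}(R^{-1/6})$. By \eqref{goodbath} and $|r_y|\le1$,
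\[
|\psi_y-b_y|\le T_1\big(\gamma_1+C_{T_1}R^{-1/6}\big)\le\gamma
\]
for large $R$.
\end{proof}

\subsection{No Motion is Invisible from the Outlets}

For $A\ge2$, call the core data \emph{$A$-admissible} if every core pump $p$ and every core idler $q$ satisfy
\[
2\le|r_p(0)|^2\le A,\qquad A^{-1}\le|r_q(0)|^2\le1/m .
\]
Since $0\le F_c\le1$, we then have, for all $t\ge0$,
\begin{equation}\label{alive}
1\le|r_p(t)|^2\le A,\qquad A^{-1}\le|r_q(t)|^2\le2 .
\end{equation}
So no link of the core is ever switched off.

\begin{lemma}[Observability]\label{observe}
There is $c_0\in(0,1)$, depending only on $s,S,J,m,A,\kappa$ and not on the baths, with the following property. Suppose the core data are $A$-admissible, $t_0\ge0$, and
\[
\max_y\sup_{[t_0,t_0+1]}|\psi_y-b_y|\le c_0,\qquad\int_{t_0}^{t_0+1}\sum_y|b_y|^2\,dt\le c_0 .
\]
Then $Z(t_0)\le\kappa$.
\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples with $c_0\to0$, possibly with different baths. Translate their time intervals to $[0,1]$. Consider the functions $b_y$ and the functions $r_v$ with $v$ in $S$ or in the core. By \eqref{mass}, \eqref{bdef}, \eqref{alive} and $|\psi_y|\le2$, they are uniformly bounded and uniformly Lipschitz. Pass to a uniformly convergent subsequence, and keep the same letters for the limits.

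In the limit $b_y=0$. Hence $\psi_y\to0$ uniformly, and $r_y=0$ by \eqref{bdef}. The limits of the core amplitudes are $C^1$ and solve their equations in \eqref{net} without the bath terms. They satisfy \eqref{alive}, and $Z(0)\ge\kappa$.

Call a head $o$, fed by the cell $c$, \emph{silent} if $r_o$ and $C_o^c$ both vanish identically. The equation for $r_y$ shows that every outlet is silent. We claim that if the two heads produced by a pool are silent, then all sites of the pool vanish and its own head is silent.

Write $z_l=r_{v_l}$ and $h_l=h_{v_l}$. The idlers of the two junctions do not vanish, so silence gives
\begin{equation}\label{products}
z_0z_{m+1}=z_1z_{m+1}=0\qquad\text{on }[0,1].
\end{equation}
The junctions contribute nothing to the equations of the pool, because the sites they feed vanish. With $z_{m+2}=0$ and $h_{m+2}=0$, and with $c$ the cell feeding $v_0$, these equations read
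\begin{align*}
-i\dot z_0&=-|z_0|^2z_0+C^c_{v_0}+\overline{h_1}z_1,\\
-i\dot z_l&=-|z_l|^2z_l+h_lz_{l-1}+\overline{h_{l+1}}z_{l+1}\qquad(1\le l\le m+1).
\end{align*}
The couplings $h_1,\dots,h_{m+1}$ never vanish. Suppose $z_{m+1}\ne0$ on some interval. There $z_0=z_1=0$ by \eqref{products}. The equations for $l=1,\dots,m$ then give $z_2=\dots=z_{m+1}=0$ in turn, a contradiction. So $z_{m+1}$ vanishes identically. The equations for $l=m+1,\dots,1$ now give $z_m=\dots=z_0=0$, and the first equation gives $C^c_{v_0}=0$. This proves the claim.

By descending induction on the generation, all core sites vanish and all heads are silent. For the head $o$ linked from $n\in S$, silence means $h_or_n=0$, so $r_n=0$. Thus $Z(0)=0$, a contradiction.
\end{proof}

This argument is the reason for giving each pool two junctions. With only one we would learn that $z_0z_{m+1}=0$, and the vanishing of $z_0$ alone does not propagate along the pool.

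\subsection{Proof of Proposition \ref{drainage}}

Recall that $\PP(g_0=0)=0$. Choose the variances of the core pumps large, those of the core idlers small, and then $A$ large, so that the core data are $A$-admissible with probability at least $1-\eps/2$. Take $c_0$ from Lemma \ref{observe}. Let $N=2^J|S|$ be the number of outlets, and set
\[
T=\frac N{c_0\eps},\qquad\gamma=\min\Big(c_0,\frac1{2(T+1)}\Big).
\]
Choose the baths by Lemma \ref{friction} with $T_1=T+1$, and work on the intersection of the two events. Parts (a) and (b) follow from Lemma \ref{bounds} and \eqref{alive}.

For (c), let the cell $c$ feed the outlet $y$. By \eqref{net} and \eqref{bdef},
\[
\frac d{dt}\big(|r_y|^2+|b_y|^2\big)=\dot F_c-2|b_y|^2+2\re\big(i\,\overline{r_y}(\psi_y-b_y)\big).
\]
Integrating, and using $F_c\le1$ and $|r_y|\le1$, we obtain
\[
2\int_0^{T+1}|b_y|^2\,dt\le1+2(T+1)\gamma\le2 .
\]
By Lemma \ref{observe}, every $t\in[0,T]$ with $Z(t)>\kappa$ satisfies $\int_t^{t+1}\sum_y|b_y|^2>c_0$. Therefore
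\[
c_0\,\big|\{t\in[0,T]:Z(t)>\kappa\}\big|\le\int_0^T\!\!\int_t^{t+1}\sum_y|b_y(\tau)|^2\,d\tau\,dt\le N=c_0\eps T .
\]
This completes the proof. \qed

\section{Construction of the Frequency Set}\label{geometry}

This section proves Proposition \ref{place}. As in \cite[\S4]{CKSTT}, we first perturb the model to a generic rational configuration.

Consider the network at any stage of its construction, with the lattice replaced by $Q$. Call a map $\Psi$ from its vertices to $\Q^2$ \emph{faithful} if it is injective, is the identity on $Q$, and has properties (b) and (c) of Proposition \ref{place}. We show, adding one cell at a time, that $\Phi_0$ is a limit of faithful maps. Before any cell is added, the identity on $Q$ is faithful.

\subsection{Adding a Link}

Let the new cell be $(v,p;o,q)$, and translate so that $\Psi(v)=0$. For $(\xi,\tau)\in\R^2\times\R$, place the new vertices $o,q,p$ at
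\[
\xi,\qquad\tau\xi^\perp,\qquad\xi+\tau\xi^\perp,
\]
where $\xi^\perp$ is $\xi$ turned through a right angle. The new cell is then a rectangle. We claim that each way of violating injectivity or (c) confines $(\xi,\tau)$ to the zero set of a nonzero polynomial.

The new points are distinct if $\xi\ne0$ and $\tau\ne0$. A new point coincides with an old one, or forms a right triangle with two old ones, only if it lies in a finite union of points, lines and circles. Each new point ranges over a set with nonempty interior, so these conditions are nontrivial.

Now take two new points $P,P'$ and an old point $d\ne0$. A right angle at $d$ means $(P-d)\cdot(P'-d)=0$, and the left side equals $|d|^2$ at $\xi=0$. A right angle at $P$ means $(d-P)\cdot(P'-P)=0$. The part of this expression that is linear in $\xi$ is $d\cdot(P'-P)$, which is not identically zero. All remaining triangles lie in the new cell. This proves the claim.

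The rational $(\xi,\tau)$ avoiding finitely many such zero sets are dense in $\R^3$. The corresponding pairs $(\xi,\tau\xi^\perp)$ are dense among all perpendicular pairs of vectors, including those in which a vector vanishes. So if $\Psi$ is close to $\Phi_0$ on the old vertices, it has a faithful extension close to $\Phi_0$ on the new ones.

\subsection{Adding a Junction}

Let the new cell be $(v,v';o,q)$, and let $\Gamma$ be the circle with diameter $[\Psi(v),\Psi(v')]$. The sites $v,v'$ are not in $Q$ and share no earlier cell. By (c), $\Gamma$ contains no other old point. Place $o$ and $q$ at antipodal points of $\Gamma$, different from $\Psi(v)$ and $\Psi(v')$.

Suppose a new point forms a right triangle with an old pair other than $\{\Psi(v),\Psi(v')\}$. Then it lies on one of two lines or on the circle having that pair as a diameter. This circle is not $\Gamma$, so only finitely many positions are excluded.

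Suppose the two new points form a right triangle with an old point $d\notin\Gamma$. The right angle cannot be at $d$. So $d$ lies on the tangent to $\Gamma$ at a new point, which again excludes finitely many positions. All remaining triangles lie in the new cell.

The circle $\Gamma$ has a diameter with rational endpoints. Its rational points are therefore dense in it, and their antipodes are rational. As $\Psi$ tends to $\Phi_0$ on the old vertices, $\Gamma$ tends to the circle of the model cell, which may be a point. Hence there is again a faithful extension close to $\Phi_0$. This completes the induction.

\subsection{Passing to the Lattice}

Fix a faithful $\Psi$ on $Q\cup W$ within $\theta/2$ of $\Phi_0$, and let $D$ be a common denominator of its coordinates. Each $v\in W$ descends from a unique point $n(v)\in S$. For $n\in Q$ put $n(n)=n$. Let $\lambda'$ be the largest multiple of $D$ not exceeding $\lambda$, and define
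\[
\Phi(v)=\lambda\,n(v)+\lambda'\big(\Psi(v)-n(v)\big)\in\Z^2 .
\]
The four vertices of a cell have the same $n(v)$, so (b) holds. As $\lambda\to\infty$ we have $\lambda^{-1}\Phi\to\Psi$, which gives (a). Injectivity and the absence of right angles in the triangles excluded by (c) are finitely many open conditions, invariant under dilation. They therefore hold for large $\lambda$. \qed

\section{Appendix: Growth Below the Energy Space}\label{below}

We prove Theorem \ref{main} for $0<s<1$. The Network System is unchanged. We alter only the model placement, so that the idlers of one pool receive a large part of the energy.

Take $S=\{(1,0)\}$ and $J=1$, and use Proposition \ref{drainage} and Corollary \ref{transfer} with Sobolev index $2$. Let $f=ze^{ix_1}$, where $z$ is a small constant multiple of $g_{(\lambda,0)}$. Choose this constant and $\beta>0$ so that
\[
4\beta\le|z|^2\le\tfrac14
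\]
with probability at least $1-\eps/3$. Then $\|f\|_{H^2}\le1$. Fix $m\ge3$ with $\beta\delta^2m^{1-s}\ge1024K^2$. Apply Proposition \ref{drainage} with $\kappa=2\beta$ and with $\eps/3$ in place of $\eps$.

By uniqueness, $r|_{\Z^2}$ remains supported at $(1,0)$. The entry flux is therefore $|z|^2-|r_{(1,0)}|^2$. Let $F'$ and $F''$ be the fluxes of the two junctions. Summing \eqref{balance} over the pool gives
\[
2(F'+F'')\ge|z|^2-Z .
\]
Summing it over $v_l,\dots,v_{m+1}$, for $l\ge2$, shows that the link feeding $v_l$ has flux at least $F'+F''$. Consequently, whenever $Z(t)\le\kappa$, the idlers $q_2,\dots,q_{m+1}$ of these links satisfy
\begin{equation}\label{deposit}
|r_{q_l}(t)|^2\ge\beta .
\end{equation}

Define $\Phi_0$ as in Section \ref{scaling}, with two changes. Take $\sin\alpha=m^{-1/2}$. For a junction $(v,v';o,q)$, put $\Phi_0(o)=\Phi_0(v)$ and $\Phi_0(q)=\Phi_0(v')$. This is a model placement, and $\Phi_0(W)$ lies in the closed unit disc. Since $(1-1/m)^{m/2}\ge\frac12$, we have $|\Phi_0(q_l)|\ge\frac12m^{-1/2}$.

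Apply Corollary \ref{transfer} with $\theta$ so small that
\[
\theta\le\min\big(\tfrac12\sqrt\beta,\ \tfrac14m^{-1/2}\big),\qquad(2\theta)^{2s}L^2\le1,\qquad(1+2\theta)^2\le2 .
\]
Take $\lambda\ge1/\theta$ so large that the corollary applies and $\eta=\delta/(4\lambda^s)\le\eta_0$. Fill the unused frequencies with a field $e$ as in Section \ref{scaling}, with $\|e\|_{H^2}\le\eta_0$ with probability at least $1-\eps/3$. We work on the intersection of the three events.

Apart from $(1,0)$, only $m+2$ initially occupied vertices have $\Phi_0\ne0$. They are core idlers, each of initial mass at most $1/m$. Hence
\[
\lambda^{-2s}\|f(\lambda\cdot)+w\|_{H^s}^2\le(2\theta)^{2s}L^2+2\Big(\frac14+\frac{m+2}m\Big)\le5,
\]
and so $\|u_0\|_{H^s}\le4\eta\lambda^s=\delta$. When $Z(t)\le\kappa$, \eqref{deposit} and \eqref{close} give $m$ distinct frequencies $k$ with
\[
|k|\ge\frac{\lambda}{4\sqrt m},\qquad|\hat u(\eta^{-2}t,k)|\ge\frac{\eta\sqrt\beta}2 .
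\]
Therefore
\[
\|u(\eta^{-2}t)\|_{H^s}^2\ge m\Big(\frac\lambda{4\sqrt m}\Big)^{2s}\frac{\eta^2\beta}4\ge\frac{\beta\delta^2m^{1-s}}{1024}\ge K^2 .
\]
By Proposition \ref{drainage}(c), this holds for all $t\in[0,T]$ outside a set of measure at most $\eps T$. \qed

\end{document}
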